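# The Exact Range of the Copeland–Shar Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Copeland and Shar conjectured that the set $[A,B]$ of homotopy classes of maps between rational spaces is either a single point or infinite. Arkowitz and Lupton proved this when $A$ or $B$ is universal, and showed that it is false in general. We determine the exact range in which it holds. Let $r$ be the first even degree in which both $H^*(A)$ and $\pi_*(B)$ contain a non-zero element with finite orbit under self-equivalences. The conjecture holds if $\dim A<n(r)$, where $n(r)=4r-2$ except that $n(2)=8$, $n(4)=16$, $n(6)=26$ and $n(10)=40$. Universal spaces fall under the case $r=\infty$. The bound is sharp for every $r$: in dimension $n(r)$ the essential classes can be in bijection with the rational points of any projective variety.

## Introduction

How many homotopy classes of maps can there be between two spaces? For rational spaces one expects that an essential map can be rescaled, so that one essential class gives rise to infinitely many. Copeland and Shar [CS, Conj. 5.8] accordingly conjectured that $[A,B]$ is infinite or consists of one element whenever $A$ and $B$ are rational.

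Arkowitz and Lupton [AL, Th. 4.6] proved the conjecture when $A$ or $B$ is universal, that is, has positive weights. They also gave counterexamples. Later work has developed the counterexamples. Costoya and Viruel [CV] realized every finite group as the group of self-equivalences of a rational space. Costoya, Méndez and Viruel constructed highly connected rigid spaces, whose dimension grows quadratically with their connectivity [CMV1], and realized every finite category with zero maps adjoined [CMV2]. In particular, every finite cardinality occurs. We know of no extension of the positive result.

In this paper we prove a positive result that needs no weights, and we show that it is best possible. For even $r\ge2$ put
$$n(2)=8,\quad n(4)=16,\quad n(6)=26,\quad n(10)=40,\qquad n(r)=4r-2\ \text{ otherwise.}$$
To a pair of spaces we attach a number $r(A,B)$, which is even or infinite. It exceeds the connectivity of each space, and it is infinite if either space is universal. The conjecture holds if $r(A,B)=\infty$ or if $\dim A<n(r(A,B))$. On the other hand, it fails for a pair of $(r-1)$-connected spaces with $\dim A=n(r)$, for every even $r$. For example, it is true for all simply connected $A$ of dimension at most $7$, and false in dimension $8$. Moreover, deciding whether a given pair satisfies it in dimension $n(r)$ is at least as hard as Hilbert's tenth problem over $\mathbb Q$.

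The paper is arranged as follows. Section 1 recalls the obstruction theory of [AL]. Section 2 uses it to describe $[A,B]$ by polynomial equations. These are the Maurer–Cartan equations obtained by homotopy transfer (see [BG]), and we derive directly the little that is needed. The positive result is Theorem 3.3. Section 4 contains the examples that prove sharpness (Theorem 4.7). As in [AL, §5], they are made rigid by a differential that mixes a polynomial with a Massey-type cocycle. Section 5 treats arbitrary varieties. Diophantine equations were earlier encoded in extension problems in [CKMVW] and [M2].

## §1 Preliminaries

Spaces are based, simply connected and of finite rational type. The dimension of a rational space is the top degree of its cohomology. DG algebras are commutative and defined over $\mathbb Q$. Our general reference is [FHT].

Let $A$ and $B$ be rational spaces, $\mathcal M=(\Lambda V,d)$ the minimal model of $B$, and $\mathcal N$ a DG algebra model of $A$. Write $H^i=H^i(\mathcal N)$. Then $[A,B]=[\mathcal M,\mathcal N]$. The space $V^i$ is dual to $\pi_i(B)$, and the quadratic part of $d$ is dual to the Whitehead product.

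We use two facts from [AL, 2.4–2.6]. Their proofs do not require $\mathcal N$ to be minimal. Let $f,g:\Lambda V^{\le i}\to\mathcal N$ be DG maps.

**(O1)** A homotopy from $f$ to $g$ on $\Lambda V^{<i}$ extends over $\Lambda V^{\le i}$ if and only if an obstruction $V^i\to H^i$ vanishes. The obstruction is $v\mapsto[f(v)-g(v)+\eta(v)]$, where $\eta$ depends only on the homotopy, and $\eta(v)=0$ if $dv=0$.

**(O2)** If $f$ and $g$ are homotopic and both vanish on $V^{<i}$, then $[f(v)]=[g(v)]$ for all $v\in V^i$.

Suppose that $f:\mathcal M\to\mathcal N$ vanishes on $V^{<i}$ and induces a non-zero map $V^i\to H^i$. We call that map the *leading term* of $f$. By (O2), a map with a leading term is essential, and maps with different leading terms are not homotopic. Applying (O1) degree by degree gives the following.

**1.1 Lemma.** *Let $V=V_0\oplus V_1$, where $d(V_0)=0$ and $H^i=0$ whenever $V_1^i\ne0$. Then two maps $\mathcal M\to\mathcal N$ that induce the same map $V_0\to H^*$ are homotopic.* □

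The next lemma allows cohomology to be discarded near the top degree.

**1.2 Lemma.** *Let $\mathcal F$ be a DG algebra with $\mathcal F^0=\mathbb Q$ and $\mathcal F^i=0$ for $0<i<r$. Let $n\geq r$, and choose subspaces $U^i\subseteq H^i(\mathcal F)$ for $n-r<i\le n$. Then $\mathcal F$ has a quotient $\mathcal N$ that vanishes above degree $n$, agrees with $\mathcal F$ in degrees $\le n-r$, and satisfies*
$$H^i(\mathcal N)=H^i(\mathcal F)\quad(i\le n-r),\qquad H^i(\mathcal N)=H^i(\mathcal F)/U^i\quad(n-r<i\le n).$$

*Proof.* Represent $U^i$ by cocycles, and let $C^i$ be a complement to the cocycles in $\mathcal F^i$. Put $I^i=0$ for $i\le n-r$, $I^i=U^i\oplus C^i\oplus d(I^{i-1})$ for $n-r<i\le n$, and $I^i=\mathcal F^i$ for $i>n$. This is a DG ideal, since $\mathcal F^+\cdot I$ lies above degree $n$. Its cohomology is $0$, $U^i$ and $H^i(\mathcal F)$ in the three ranges, and injects into $H^*(\mathcal F)$. Take $\mathcal N=\mathcal F/I$. □

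We also use the *bigraded model* of a simply connected graded algebra $T$ [HS, §3]. This is a minimal algebra $\Lambda Z$ with a lower grading $Z=\bigoplus_{k\ge0}Z_k$, which $d$ decreases by one. It comes with a quasi-isomorphism $\rho:\Lambda Z\to(T,0)$ that vanishes on $Z_k$ for $k>0$ and identifies $Z_0$ with a minimal space of generators of $T$. Suppose that $T^i=0$ for $0<i<r$. By induction on $k$, in lower degree $k$,
$$\text{generators have degree}\ \ge(k+1)(r-1)+1,\qquad\text{decomposables have degree}\ \ge(k+2)(r-1)+2.\tag{1}$$

Finally, a *type* is a finite multiset $\mathbf p=\{p_1,\dots,p_k\}$ of positive integers. Its degree is $|\mathbf p|=\sum p_i$, and $t^{\mathbf p}$ denotes the monomial $t_{p_1}\cdots t_{p_k}$.

## §2 Obstruction Equations

Choose a splitting $\mathcal N=H^*\oplus C\oplus dC$, with $H^*$ represented by cocycles. Let $\pi$ be the projection onto $H^*$. Let $h$ be zero on $H^*\oplus C$ and inverse to $d$ on $dC$. Then $a=\pi(a)+dh(a)$ for every cocycle $a$.

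Given a family $\theta$ of linear maps $\theta_i:V^i\to H^i$, define an algebra map $f_\theta:\Lambda V\to\mathcal N$ inductively by
$$f_\theta(v)=\theta(v)+hf_\theta(dv).$$
Put $E_s(\theta)=\pi f_\theta d:V^{s-1}\to H^s$. We call $\theta$ a *solution* if $E_s(\theta)=0$ for all $s$.

**2.1 Proposition.** *If $\theta$ is a solution, then $f_\theta$ is a DG map, and the first non-zero component of $\theta$, if any, is its leading term. Every DG map is homotopic to $f_\theta$ for some solution $\theta$.*

*Proof.* Suppose that $f_\theta$ commutes with $d$ on $\Lambda V^{<i}$, and let $v\in V^i$. Then $f_\theta(dv)$ is a cocycle. It equals $dhf_\theta(dv)=df_\theta(v)$ precisely when $E_{i+1}(\theta)(v)=0$. This proves the first assertion by induction. The statement about leading terms is immediate from the definition.

Now let $g$ be a DG map. Suppose that the $\theta_p$ with $p<i$ have been chosen, along with a homotopy from $f_\theta$ to $g$ on $\Lambda V^{<i}$. For $v\in V^i$ we have $[f_\theta(dv)]=[g(dv)]=0$. So $f_\theta$ is a DG map on $\Lambda V^{\le i}$ for any choice of $\theta_i$. Choose $\theta_i$ so that the obstruction in (O1) vanishes, and extend the homotopy. The successive extensions define a homotopy on $\Lambda V$. □

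Expand $f_\theta(dv)$, for $v\in V^{s-1}$, by repeated use of the definition. Each summand is built from $k\ge2$ cocycles $\theta_{p_1}(v_1),\dots,\theta_{p_k}(v_k)$ by multiplications and some number $j$ of applications of $h$. Each $h$ is applied to a product of at least two factors, and the outermost operation is also such a product. Hence
$$p_1+\dots+p_k=s+j,\qquad 0\le j\le k-2.\tag{2}$$
Collecting summands by type gives $E_s(\theta)=\sum_{\mathbf p}E_s^{\mathbf p}(\theta)$. We call $E_s^{\mathbf p}(\theta)$ a *term*, and $j=|\mathbf p|-s$ its *excess*.

**2.2 Lemma.** *(a) The values of a term of excess $0$ are sums of cup products of classes of degrees $p_1,\dots,p_k$.*

*(b) A term of excess $k-2\ge1$ and type $\{q,p,\dots,p\}$ is zero if $V^{q+2p-2}=0$. Here $q=p$ is allowed.*

*Proof.* In (a), $h$ does not occur. In (b), every product has exactly two factors, so only the quadratic part of $d$ occurs. The coefficients of the term are therefore values of $v$ on iterated Whitehead products of one element $\alpha_1\in\pi_q(B)$ with $k-1$ elements of $\pi_p(B)$. By the Jacobi identity, such a product is a linear combination of products $[\cdots[[\alpha_1,\alpha_2],\alpha_3],\dots,\alpha_k]$. These vanish, because $[[\alpha_1,\alpha_2],\alpha_3]\in\pi_{q+2p-2}(B)=0$. □

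**2.3 Lemma.** *Let $\theta\ne0$ be a solution. Suppose that, for each $s$, the non-zero terms of $E_s(\theta)$ all have the same excess. Then $[A,B]$ is infinite.*

*Proof.* Replacing each $\theta_p$ by $t^p\theta_p$ multiplies $E_s(\theta)$ by $t^{s+j}$, where $j$ is the common excess. For $t=1,2,\dots$ we obtain solutions with distinct leading terms. □

## §3 The Conjecture of Copeland–Shar

**3.1 Definition.** An element of $H^i(A)$ or $\pi_i(B)$ is *periodic* if its orbit under the group of self-homotopy equivalences of $A$ or $B$, respectively, is finite. Let $r(A,B)$ be the least even $i>0$ such that both $H^i(A)$ and $\pi_i(B)$ contain a non-zero periodic element. If there is no such $i$, put $r(A,B)=\infty$.

A universal space has self-equivalences $\phi_\lambda$, $\lambda\in\mathbb Q^\times$, that act diagonally on its homotopy and reduced cohomology by positive powers of $\lambda$ [AL, Lem. 4.5]. Hence $r(A,B)=\infty$ if $A$ or $B$ is universal.

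**3.2 Lemma.** *Suppose that $[A,B]$ is finite.*

*(a) If $V^i\neq0$, then $x^2\ne0$ for every non-zero $x\in H^i$. In particular, $V^i=0$ or $H^i=0$ for each odd $i$.*

*(b) Every solution $\theta$ has $\theta_i=0$ for all $i<r(A,B)$.*

*(c) If $H^s(A;\pi_{s-1}(B))=0$ for all $s\ge n$, then $V^i=0$ or $H^i=0$ for each $i\ge n/2$.*

*Proof.* (a) If $x^2=0$, then each multiple $tx$ is the pull-back of the fundamental class under a map $A\to S^i_{\mathbb Q}$. Compose these maps with a non-zero $\alpha\in\pi_i(B)$. For $t\neq0$ the composites have the distinct leading terms $tx\otimes\alpha$.

(b) Let $\theta_i\in H^i(A)\otimes\pi_i(B)$ be the first non-zero component of $\theta$. By (a), $i$ is even. Composing $f_\theta$ with an automorphism of either minimal model transforms its leading term by the induced action. The stabilizers of $[f_\theta]$ in the two groups of self-equivalences have finite index, and they fix $\theta_i$. They therefore fix pointwise the smallest subspaces of $H^i(A)$ and $\pi_i(B)$ whose tensor product contains $\theta_i$. Thus $i\ge r(A,B)$.

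(c) If $\theta$ is concentrated in degree $i$, then $E_s(\theta)=0$ for $s<2i$ by (2). When $2i\ge n$, every such $\theta$ is a solution. The non-zero ones have distinct leading terms, so there can be none. □

We now come to the main result.

**3.3 Theorem.** *Let $A$ and $B$ be rational spaces and let $r=r(A,B)$. Suppose that $r=\infty$, or that*
$$H^s(A;\pi_{s-1}(B))=0\quad\text{for all }s\ge n(r).$$
*Then $[A,B]$ is infinite or consists of one element.*

*Proof.* Suppose that $[A,B]$ is finite with more than one element. By Proposition 2.1 there is a solution $\theta\neq0$. By Lemma 3.2, $r$ is finite, and $\theta_p=0$ unless $p$ is even and $r\le p<n(r)/2$.

The excess of a non-zero term of $E_s(\theta)$ is therefore congruent to $s$ modulo $2$. By Lemma 2.3, some $E_s(\theta)$ has two non-zero terms of different excess, and necessarily $s<n(r)$. One of the two terms has excess $j\ge2$. For this term, (2) gives
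$$k\ge4,\qquad s\ge k(r-1)+2\ge4r-2.\tag{3}$$
This is a contradiction unless $r$ is $2$, $4$, $6$ or $10$.

*The case $r=2$.* Only $\theta_2$ is non-zero. By 3.2(a) we have $H^4\ne0$, so $V^4=0$ by 3.2(c). Since $s\le7$, a term of excess at least $2$ has $(k,j)=(4,2)$ or $(5,3)$. Both kinds vanish by 2.2(b).

*The cases $r=4$ and $r=10$.* Here $s<4r$, so the term in (3) has type $\{r,r,r,r\}$, and $s=4r-2$. By 2.2(b), $V^{3r-2}\ne0$. Hence $H^{3r-2}=0$ by 3.2(c).

The other term has excess $0$. So there is a non-zero cup product of degree $4r-2$ whose factors lie in degrees $p$ with $\theta_p\ne0$. As $r\le p\le 2r-2$, there are exactly three factors. None has degree $r$, since the product of the other two would lie in $H^{3r-2}$. For $r=4$ this is impossible, because $3\cdot6>14$. For $r=10$ the degrees must be $12,12,14$. Then $\theta_{14}\neq0$ and $H^{28}=0$, contrary to 3.2(a).

*The case $r=6$.* Only $\theta_6,\theta_8,\theta_{10},\theta_{12}$ can be non-zero, and $s\le25$. All excesses are at most $2$. The term in (3) is $E_{22}^{\{6,6,6,6\}}$ or $E_{24}^{\{6,6,6,8\}}$. Note that no non-zero $\theta_p$ is a solution by itself. Indeed, all its types have degree divisible by $p$, so the excess is determined by $s$ and Lemma 2.3 would apply.

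Suppose that $\theta_8=0$. The only equation that $\theta_{10}$ by itself could fail is $E_{20}$. But $\{10,10\}$ is now the only type contributing to $E_{20}(\theta)$, so $E_{20}(\theta_{10})=E_{20}(\theta)=0$. Hence $\theta_{10}=0$. All remaining types have degree divisible by $6$, so the excess is determined by $s$. This is a contradiction.

Thus $\theta_8\ne0$. By 3.2(a) and (c), $H^{16}\ne0$ and $V^{16}=0$. So $E_{22}^{\{6,6,6,6\}}=0$ by 2.2(b), and therefore $E_{24}^{\{6,6,6,8\}}(\theta)\ne0$. This forces $\theta_6\ne0$ and $V^{23}\ne0$, and also $V^{18}\ne0$ by 2.2(b). Lemma 3.2 now gives $H^{18}=H^{23}=0$.

By (2), $E_s(\theta_6)$ can be non-zero only for $s=12,17,18,22,23,24$.

- For $s=12$ and $17$, no other component of $\theta$ contributes, so $E_s(\theta_6)=E_s(\theta)=0$.
- For $s=18$ and $23$, we have $H^s=0$.
- For $s=22$, we have seen that the only term vanishes.
- For $s=24$, the values are sums of fourfold cup products from $H^6$, which vanish since $H^{18}=0$.

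So $\theta_6$ is a non-zero solution by itself, a contradiction. □

The case $r=\infty$ contains [AL, Th. 4.6]. Since $n(r)$ is increasing, we also obtain a statement in which self-equivalences do not appear.

**3.4 Corollary.** *Let $r\geq 2$ be even, and let $A$ or $B$ be $(r-2)$-connected. If $\dim A<n(r)$, or if $\pi_i(B)=0$ for all $i\ge n(r)-1$, then $[A,B]$ is infinite or consists of one element.* □

## §4 Examples

We now construct, for each even $r$, a pair that attains the bound. A number field is used to force certain linear maps to be scalars.

Let $\gamma=\sqrt[5]{2}$ and $K=\mathbb Q(\gamma)\subset\mathbb R$. Put
$$\beta(x,y)=\operatorname{Tr}(\gamma x)\operatorname{Tr}(y)+\operatorname{Tr}(x)\operatorname{Tr}(\gamma y).$$
Let $R$ be the kernel of the map $\operatorname{Sym}^2_{\mathbb Q}K\to K\oplus\mathbb Q$ given by $(xy,\beta(x,y))$.

The embeddings $\sigma_1,\dots,\sigma_5$ of $K$, of which $\sigma_1$ is the inclusion, identify $K\otimes\mathbb C$ with $\mathbb C^5$. Let $e_1,\dots,e_5$ be the standard basis and put $\gamma_i=\sigma_i(\gamma)$. Then $\beta(e_i,e_j)=\gamma_i+\gamma_j\ne0$. In particular, the map to $K\oplus\mathbb Q$ is onto.

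**4.1 Lemma.** *Let $\varphi:K\to K$ be $\mathbb Q$-linear. If the bilinear map $\varphi(x)\varphi(y)$ vanishes on $R$, then $\varphi$ is multiplication by some $t\in K$. If $\operatorname{Sym}^2\varphi$ preserves $R$, then $t\in\mathbb Q$.*

*Proof.* A complex symmetric form that vanishes on $R$ is a diagonal form plus a multiple $c\beta$. Write $\sigma_1\varphi=\sum\ell_i\sigma_i$. The hypothesis gives $\ell_i\ell_j=c(\gamma_i+\gamma_j)$ for $i\ne j$. Comparing $(\ell_1\ell_2)(\ell_3\ell_4)$ with $(\ell_1\ell_3)(\ell_2\ell_4)$, we find
$$c^2(\gamma_1-\gamma_4)(\gamma_3-\gamma_2)=0.$$
So $c=0$, and $\sigma_1\varphi=t\sigma_i$ for some $i$, where $t=\varphi(1)$. If $t\ne0$, then $\sigma_i$ is real, so $i=1$.

Under the second hypothesis, the form $\beta(tx,ty)$ also vanishes on $R$. Hence $\sigma_i(t)\sigma_j(t)$ has the same value for all $i\ne j$. The conjugates of $t$ are then equal, so $t$ is rational. □

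**4.2 Example ($r=2$).** Let $\mathcal L=\Lambda(K\oplus Y)$, where $K$ consists of cocycles of degree $2$, and $d$ maps $Y$, in degree $3$, isomorphically onto $R$.

Over $\mathbb C$, choose independent vectors $c_1,c_2,c_3\in\langle e_2,\dots,e_5\rangle$ with $\beta(e_1,c_i)=0$. There are $y_i\in Y\otimes\mathbb C$ with $dy_i=e_1c_i$, and
$$c_1y_2y_3-c_2y_1y_3+c_3y_1y_2$$
is a non-zero cocycle. Hence there is also a non-zero rational cocycle $\mu\in K\cdot\Lambda^2Y$, of degree $8$.

Let $u\in\operatorname{Sym}^4K$ be the fourth power of the generator $1\in K$. The coboundaries of degree $8$ form the subspace $R\cdot\operatorname{Sym}^2K$, on which the multiplication $\operatorname{Sym}^4K\to K$ vanishes. So $[u]$ and $[\mu]$ are linearly independent. By Lemma 1.2 with $n=8$, there is a quotient $\mathcal N$ of $\mathcal L$ in which $H^7=0$ and $H^8$ is spanned by $\omega=[u]=[\mu]\ne0$. Also $H^3=0$.

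Put $\mathcal M=\mathcal L\otimes\Lambda(z)$, with $|z|=7$ and $dz=\mu-u$. By Lemma 4.1, a map $f:\mathcal M\to\mathcal N$ acts on $K$ by some $t\in\mathbb Q$. It then acts on $Y$ by $t^2$, so
$$0=[f(dz)]=(t^5-t^4)\omega .$$
Thus $t$ is $0$ or $1$, and both values occur. By Lemma 1.1, $[\mathcal M,\mathcal N]$ has exactly two elements.

For the rest of this section, $r\ge4$ is even and $n=n(r)$. We first give a system of equations with only two solutions, and then realize it.

**The equations.** There is one unknown $t_p$ for each $p$ in a set $P$ of even integers. Each system has *ordinary* relations, between monomials whose types have equal degree. It also has a *twisted* relation $t^{\mathbf p}=t^{\mathbf q}$, in which $\mathbf p$ has four elements and $|\mathbf p|=|\mathbf q|+2$. Three of the systems have an *extra* relation. In (I) and (II) we write $a_i=t_{r+2i}$.

**(I)** $r=4b$ with $b\ge2$, and $P=\{r+2i:0\le i\le b\}$.
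- Ordinary: $a_i^2=a_{i-1}a_{i+1}$ for $0<i<b$, and $a_b^2=a_0^3$.
- Twisted: $a_0^4=a_1a_{b-1}^2$.

**(II)** $r=4b+2$ with $b\ge3$, and $P=\{r+2i:0\le i\le b+1,\ i\ne b\}$.
- Ordinary: $a_i^2=a_{i-1}a_{i+1}$ for $0<i<b-1$, $\ a_{b-1}^2=a_{b-3}a_{b+1}$, and $a_{b+1}^2=a_0^2a_1$.
- Twisted: $a_0^4=a_2a_{b-1}^2$.

**(III)** $r=6$ and $P=\{6,8,10\}$.
- Ordinary: $t_8^2=t_6t_{10}$ and $t_{10}^2=t_6^2t_8$.
- Twisted: $t_6^2t_8^2=t_6t_{10}^2$.
- Extra: $t_6^4=t_8^3$.

**(IV)** $r=4$ and $P=\{4,6,8\}$.
- Ordinary: $t_6^2=t_4t_8$ and $t_8^2=t_4^2t_8$.
- Twisted: $t_4^4=t_6t_8$.
- Extra: $t_8^2=t_4^4$.

**(V)** $r=10$ and $P=\{10,12,18,20\}$.
- Ordinary: $t_{12}t_{18}=t_{10}t_{20}$, $\ t_{18}^2=t_{12}^3$, and $t_{20}^2=t_{10}^2t_{20}$.
- Twisted: $t_{10}^4=t_{18}t_{20}$.
- Extra: $t_{20}^2=t_{10}^4$.

**4.3 Lemma.** *In each case the only rational solutions are $(0,\dots,0)$ and $(1,\dots,1)$.*

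*Proof.* In (I)–(III), if $t_r=0$ then the ordinary relations force all unknowns to vanish in turn. Suppose that $t_r\ne0$. In (I) and (II) the twisted relation gives $a_1\ne0$, using $a_1^2=a_0a_2$ in (II). In (III) the extra relation gives $t_8\ne0$. The quadratic ordinary relations then give $t_{r+2i}=t_r\lambda^i$ with $\lambda\ne0$. The last ordinary relation says that $t_r=\lambda^{r/2}$, and the twisted relation says that $t_r=\lambda^{r/2-1}$. So $\lambda=t_r=1$.

In (IV) and (V), the last ordinary relation and the extra relation give $t_{2r}=t_r^2$. If $t_r=0$, the other ordinary relations force all unknowns to vanish. Otherwise, in (IV) we get $t_6=t_4^2$ and then $t_4^4=t_4^3$. In (V) we get $t_{18}=t_{10}^2$, then $t_{12}=t_{10}$, and then $t_{10}^4=t_{10}^3$. □

**The cohomology algebra.** Let $S$ consist of the types in the ordinary relations, the type $\mathbf q$, the two-element subtypes of all these, and the types $\{p,p\}$ for $p\in P$. Every member of $S$ has two or three elements and degree at most $n$.

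Put $m=3r-2$, except that $m=18$ in (III). Then
$$2r<m\le n-r<|\mathbf q|\le n,$$
and *no member of $S$ has degree $m$*. In (I) and (II) this holds because no pair $\{r+2i,r+2i'\}$ in $S$ has $i+i'=r/2-1$. In (III) the degrees that occur are $12,14,16,20,26$. In (IV) they are $8,12,14,16$, and in (V) they are $20,24,30,36,38,40$.

Define
$$T=\mathbb Q\ \oplus\ \bigoplus_{p\in P}K_p\ \oplus\bigoplus_{\{p,p'\}\in S}K_{p,p'}\ \oplus\ \bigoplus_s\mathbb Q\,\omega_s .$$
Here $K_p$ and $K_{p,p'}$ are copies of $K$ in degrees $p$ and $p+p'$. There is one element $\omega_s$, of degree $s$, for each degree $s$ of a member of $S$. Subscripts indicate the copy of $K$ in which an element lies. The commutative product is given by
$$x_p\,y_{p'}=(xy)_{p,p'}+\beta(x,y)\,\omega_{p+p'}\quad\text{if }\{p,p'\}\in S,$$
$$x_{p,p'}\,y_{p''}=\operatorname{Tr}(xy)\,\omega_{p+p'+p''}\quad\text{if }\{p,p',p''\}\in S,$$
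and all other products in positive degrees are zero.

In (IV) and (V) we modify this as follows. Omit $\omega_{2r}$, add a copy $K_{r,r,r}$ of $K$ in degree $3r$, and set
$$x_{r,r}\,y_r=(xy)_{r,r,r},\qquad x_{r,r,r}\,y_r=x_{r,r}\,y_{r,r}=(xy)_{2r,2r}.$$

The product is associative. Indeed, either bracketing of $x_py_{p'}z_{p''}$ gives $\operatorname{Tr}(xyz)\,\omega_{p+p'+p''}$ if the type is in $S$ and zero otherwise, and longer products vanish. The only exception is that in (IV) and (V) three or four elements of $K_r$ multiply as they do in $K$.

The space $V_0=\bigoplus_pK_p$ minimally generates $T$. The free algebra $\Lambda V_0$ is graded by types. For each type in $S$ of degree $s$, the element $\omega_s$, when present, is the image of an element of that type. Let $J$ be the kernel of $\Lambda V_0\to T$.

**4.4 Lemma.** *A graded algebra endomorphism $\varphi$ of $T$ acts on each $K_p$ by a rational scalar $t_p$. These scalars satisfy the ordinary relations, and also the extra relation in (IV) and (V).*

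*Proof.* Except for $p=r$ and $p=2r$ in (IV) and (V), we have $T^p=K_p$, and the kernel of $\operatorname{Sym}^2K_p\to T$ is $R$. So Lemma 4.1 applies.

In (IV) and (V), the first part of Lemma 4.1 shows that $\varphi$ acts on $K_r$ by some $t\in K$. It then acts on $K_{r,r}$ by $t^2$ and on $K_{2r,2r}$ by $t^4$. Write
$$\varphi(y_{2r})=\varphi'(y)_{r,r}+\varphi''(y)_{2r}.$$

Suppose that $t=0$. Then $\varphi$ kills $T^{4r}=K_{2r,2r}\oplus\mathbb Q\omega_{4r}$, since $\omega_{4r}$ is a product of type $\{r,r,2r\}$. The $K_{2r,2r}$-component of $\varphi(y_{2r})^2$ is $\varphi'(y)^2+\varphi''(y)^2$. As $K\subset\mathbb R$, it follows that $\varphi'=\varphi''=0$.

Suppose that $t\ne0$. Given $y$, choose $x\ne0$ with $\operatorname{Tr}(xy)=0$, so that $x_{r,r}\,y_{2r}=0$. Applying $\varphi$ and taking the same component gives $t^2x\varphi'(y)=0$. Hence $\varphi'=0$, and Lemma 4.1 shows that $\varphi''$ is a rational scalar $t_{2r}$. The summand $K_{2r,2r}$ is contained in $K_{2r}\cdot K_{2r}$, so $t_{2r}^2=t^4$. Thus $t^2$ is rational, and so is $t$, because $[K:\mathbb Q]$ is odd.

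Finally, each side of an ordinary relation of degree $s$ equals the scalar by which $\varphi$ acts on $\omega_s$. □

**The cocycles.** Let $\Lambda Z$ be the bigraded model of $T$, with $Z_0=V_0$, and put $\mathcal F=\Lambda Z^{\le n-r}$. The map $\rho^*:H^i(\mathcal F)\to T^i$ is bijective for $i\le n-r$ and injective for $i=n-r+1$. In every case $n<5r-3$. So (1) shows that
$$\mathcal F\text{ has no non-zero element of lower degree }3\text{ and degree at most }n.\tag{4}$$

Define a minimal algebra $\mathcal L=\Lambda(V_0\oplus Y\oplus W)$ as follows. For each type of degree at most $n-r$, the space $Y$ has a summand that $d$ maps isomorphically onto the elements of $J$ of that type. The space $W$ lies in degree $m$, and $d$ maps it isomorphically onto the cocycles of degree $m+1$ in $V_0\cdot Y$.

The grading by types extends to $\mathcal L$ and is preserved by $d$. Give $V_0,Y,W$ the lower degrees $0,1,2$. By the properties of $\rho^*$, the identity of $V_0$ extends to a DG map $\mathcal L\to\mathcal F$ that preserves lower degree.

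**4.5 Lemma.** *There is a cocycle $\mu\in\mathcal L$ of type $\mathbf p$ and lower degree $2$ whose class in $H^{|\mathbf q|}(\mathcal F)$ is non-zero. In (III) there are also cocycles $\mu'$ and $\mu''$ of lower degree $1$, of types $\{6,6,6,6\}$ and $\{8,8,8\}$, whose classes in $H^{23}(\mathcal F)$ are non-zero.*

*Proof.* Each assertion says that a linear map is non-zero, so we may extend scalars to $\mathbb C$. Put $c_2=e_1$. Choose non-zero vectors $c_3\in\langle e_2,e_3\rangle$ and $c_1,c_4\in\langle e_4,e_5\rangle$ with $\beta(c_i,c_{i+1})=0$ for $i=1,2,3$. In whichever of the $K_p$ we place these vectors, the products $c_ic_{i+1}$ lie in $J\otimes\mathbb C$.

Place all four in $K_r$, except that in (III) we place them in $K_8,K_6,K_6,K_8$. There are $y_i\in Y\otimes\mathbb C$ and $w_i\in W\otimes\mathbb C$ with
$$dy_i=c_ic_{i+1},\qquad dw_1=y_1c_3-c_1y_2,\qquad dw_2=y_2c_4-c_2y_3.$$
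Then $\mu=w_1c_4+c_1w_2+y_1y_3$ is a cocycle. By (1), the images of the $y_i$ in $\mathcal F$ lie in $Z_1$, and those of the $w_i$ lie in $Z_2$. The images of $y_1$ and $y_3$ are independent, because their differentials are. So the image of $\mu$ has a non-zero component in $\Lambda^2Z_1$. By (4), it is not a coboundary.

Now consider (III). By (1), the elements of $\mathcal F$ of lower degree $2$ and degree $22$ lie in $Z_1^{11}\cdot Z_1^{11}+K_6\cdot Z_2^{16}$. Their differentials lie in the subalgebra $\mathcal D$ generated by $K_6$ and $Z_1^{11}$. It suffices to find cocycles whose images lie outside $\mathcal D$.

Place $c_1,c_2,c_3$ in $K_8$ and take $\mu''=y_1c_3-c_1y_2$. Its image is a non-zero element of $K_8\cdot Z_1^{15}$.

Next place $c_2,c_3$ in $K_6$. Since $T^{18}=0$, there is $y$ with $dy=c_2^3$. Take $\mu'=c_3y-c_2^2y_2$. The element $c_2^3=e_1^3$ is not in the ideal generated by $J^{12}=R$, as multiplication in $K\otimes\mathbb C$ shows. So the image of $y$ has a non-zero component in $Z_1^{17}$, and the image of $\mu'$ is not in $\mathcal D$. □

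**The two algebras.** For $n-r<i\le n$, define a linear map on $H^i(\mathcal F)$, one lower degree at a time.

- In lower degree $0$, use $\rho^*$.
- In lower degree $2$ and degree $|\mathbf q|$, use a map to $\mathbb Q\omega_{|\mathbf q|}$ that sends $[\mu]$ to $\omega_{|\mathbf q|}$.
- In case (III), in lower degree $1$ and degree $23$, use a functional that is non-zero on both $[\mu']$ and $[\mu'']$. Rescale these cocycles so that both values are $1$.
- Use zero elsewhere.

Let $\mathcal N$ be the quotient of $\mathcal F$ given by Lemma 1.2 for the kernels of these maps. Its even cohomology is the algebra $T$. Its odd cohomology is zero, except for $H^{23}=\mathbb Q$ in (III). Write $\iota$ for the composite $\mathcal L\to\mathcal F\to\mathcal N$.

Choose $u\in\Lambda V_0$ of type $\mathbf q$ with image $\omega_{|\mathbf q|}$. Form $\mathcal M$ from $\mathcal L$ by adjoining generators whose differentials are

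- the members of a basis of $J^s$, for each $s$ with $T^s\ne0$;
- the cocycle $\mu-u$;
- in case (III), the cocycle $\mu'-\mu''$.

These cocycles are decomposable, so $\mathcal M$ is minimal. Their images under $\iota$ are coboundaries, so $\iota$ extends to $\mathcal M$.

Every generator of $\mathcal M$ outside $V_0$ lies in a degree where $H^*(\mathcal N)$ vanishes. Indeed, the even ones have degree $m$, or degree $22$ in (III). In (III) there is none of degree $23$, since $T^{24}=0$. So Lemma 1.1 applies to maps from $\mathcal L$ or $\mathcal M$ to $\mathcal N$.

**4.6 Proposition.** *The set $[\mathcal M,\mathcal N]$ consists of the two distinct classes $[0]$ and $[\iota]$.*

*Proof.* A map $f:\mathcal M\to\mathcal N$ induces a map $\Lambda V_0\to T$ that kills $J$, and hence an endomorphism of $T$. Let $(t_p)$ be the scalars of Lemma 4.4.

Let $\tau$ be the DG endomorphism of $\mathcal L$ that multiplies the elements of each type $\mathbf a$ by $t^{\mathbf a}$. By Lemma 1.1, $f|_{\mathcal L}\simeq\iota\tau$. Therefore
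$$0=[f(\mu-u)]=(t^{\mathbf p}-t^{\mathbf q})\,\omega_{|\mathbf q|},$$
which is the twisted relation. In (III), the cocycle $\mu'-\mu''$ gives the extra relation in the same way.

By Lemma 4.3, the $t_p$ are all $0$ or all $1$. By Lemma 1.1, $f\simeq0$ or $f\simeq\iota$. These two maps differ in cohomology. □

In all cases, including Example 4.2, $\mathcal N$ is finite-dimensional and vanishes in degrees $0<i<r$. It is therefore a model of an $(r-1)$-connected finite complex of dimension $n(r)$. The generators of $\mathcal M$ have degrees between $r$ and $n(r)-1$. We have proved the following.

**4.7 Theorem.** *For every even $r\ge2$ there are $(r-1)$-connected rational spaces $A_r$ and $B_r$ such that $[A_r,B_r]$ has exactly two elements, $A_r$ is the rationalization of a finite complex of dimension $n(r)$, and $\pi_i(B_r)=0$ for $i\ge n(r)$.* □

Theorem 3.3 forces $r(A_r,B_r)=r$. So no value of $n(r)$ can be increased, either in Theorem 3.3 or in Corollary 3.4.

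## §5 The Critical Dimension

In dimension $n(r)$ the homotopy set can be far more general than a set with two elements.

**5.1 Theorem.** *Let $r\geq 2$ be even and let $X$ be a projective variety over $\mathbb Q$, not necessarily irreducible. There is an $(r-1)$-connected rational space $B$ such that the essential classes in $[A_r,B]$ are in bijection with $X(\mathbb Q)$. In particular, every finite non-zero cardinality occurs in dimension $n(r)$.*

*Proof.* Use a Veronese embedding of large even degree $2e$ to present $X\subseteq\mathbb P^k$ as the zero set of finitely many quadratic forms $F(a_0,\dots,a_k)$. Choose coordinates so that $a_0$ is the sum of the $2e$-th powers of the original coordinates. Then $X$ has no rational point with $a_0=0$.

Let $p=r$, except that $p=r+2$ when $r$ is $4$ or $10$. Then $H^p=K_p$, the kernel of $\operatorname{Sym}^2K_p\to H^{2p}$ is $R$, and $H^{2p-1}=0$.

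Put $K^{(0)}=K_p$, and adjoin to $\mathcal M$ further copies $K^{(1)},\dots,K^{(k)}$ of $K$ as cocycles of degree $p$. Then adjoin generators of degree $2p-1$ that kill each subspace $R\subset\operatorname{Sym}^2K^{(i)}$ and each element $F(1^{(0)},\dots,1^{(k)})$. Let $B$ be the corresponding rational space.

By Lemma 4.1, a map from this algebra to $\mathcal N$ induces a rational scalar $a_i$ on each $K^{(i)}$. Its restriction to $\mathcal M$ is homotopic to $0$ or $\iota$, so $a_0$ is $0$ or $1$. Since $(1_p)^2\ne0$ in $H^{2p}$, the vector $a=(a_i)$ satisfies all the equations $F(a)=0$.

Conversely, every such vector is induced by an extension of $0$ or $\iota$. By Lemma 1.1, the vector determines the homotopy class. If $a_0=0$, then $a=0$. The vectors with $a_0=1$ are the points of $X(\mathbb Q)$. □

**5.2 Corollary.** *Fix an even $r\geq 2$. From a polynomial $G\in\mathbb Z[x_1,\dots,x_l]$ one can effectively construct the finitely generated minimal model of an $(r-1)$-connected rational space $B$ with the following property. The set $[A_r,B]$ is infinite if $G$ has a rational zero, and has exactly two elements otherwise.*

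*Proof.* Let $\widetilde G(x_0,\dots,x_l)$ be the homogenization of $G$. Apply the construction in Theorem 5.1 to the variety
$$x_0w=x_1^2+\dots+x_l^2+y^2,\qquad x_0\widetilde G=0 .$$
It has exactly one rational point with $x_0=0$. Its other rational points are the pairs $(x,y)$ with $G(x)=0$ and $y\in\mathbb Q$ arbitrary. □

The recent preprint [O] states that no algorithm decides whether an integer polynomial has a rational zero. Granting that result, which is used nowhere else in this paper, no algorithm decides which pairs satisfy the Copeland–Shar conjecture in dimension $n(r)$. Below that dimension, all $(r-1)$-connected pairs do.

**5.3 Remarks.** (1) By [AL, Th. 4.6], none of the spaces $A_r$ and $B_r$ is universal. The space $A_2$ has dimension $8$. The lowest-dimensional non-universal complex recorded in [M1] is the $12$-dimensional example of Mimura and Toda [MT].

(2) Universality is not necessary even for a space to satisfy the conjecture against all others. Let $B=B_2\times K(\mathbb Q,2)$. If $H^2(A)\ne0$, then $[A,B]$ is infinite. Otherwise $r(A,B)=\infty$, since $\pi_2$ is the only non-zero even homotopy group of $B$, and Theorem 3.3 applies.

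Yet $B$ is not universal. If it were, its rescaling maps $\phi_\lambda$ would be polynomial in $\lambda$, with $\phi_0$ trivial and $\phi_1$ the identity. Starting from the essential map $A_2\to B_2$, we would obtain composites
$$A_2\to B_2\to B\xrightarrow{\phi_\lambda}B\to B_2 .$$
Their scalar $t$ from Example 4.2 would be a polynomial in $\lambda$ whose set of values is $\{0,1\}$, which is impossible. The pair $(A_4,B)$ shows that the case $r=\infty$ of Theorem 3.3 is already strictly more general than [AL, Th. 4.6].

(3) Our examples have $A\ne B$. For self-maps, Corollary 3.4 gives a lower bound that we do not claim to be sharp. What is the least dimension of a non-contractible $(r-1)$-connected rational space with only finitely many homotopy classes of self-maps?

## References

[AL] M. Arkowitz and G. Lupton, *Rational obstruction theory and rational homotopy sets*, Math. Z. 235 (2000), 525–539.

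[BG] U. Buijs and J. J. Gutiérrez, *Homotopy transfer and rational models for mapping spaces*, arXiv:1210.4664.

[CKMVW] M. Čadek, M. Krčál, J. Matoušek, L. Vokřínek and U. Wagner, *Extendability of continuous maps is undecidable*, Discrete Comput. Geom. 51 (2014), 24–66.

[CMV1] C. Costoya, D. Méndez and A. Viruel, *Homotopically rigid Sullivan algebras and their applications*, arXiv:1701.03705.

[CMV2] C. Costoya, D. Méndez and A. Viruel, *Realisability problem in arrow categories*, arXiv:1901.03152.

[CS] A. H. Copeland, Jr. and A. O. Shar, *Images and pre-images of localization maps*, Pacific J. Math. 57 (1975), 349–358.

[CV] C. Costoya and A. Viruel, *Every finite group is the group of self-homotopy equivalences of an elliptic space*, Acta Math. 213 (2014), 49–62.

[FHT] Y. Félix, S. Halperin and J.-C. Thomas, *Rational Homotopy Theory*, Graduate Texts in Math. 205, Springer, 2001.

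[HS] S. Halperin and J. Stasheff, *Obstructions to homotopy equivalences*, Adv. Math. 32 (1979), 233–279.

[M1] F. Manin, *Positive weights and self-maps*, Proc. Amer. Math. Soc. 150 (2022), 4557–4566.

[M2] F. Manin, *Rational homotopy type and computability*, arXiv:2007.10632.

[MT] M. Mimura and H. Toda, *On p-equivalences and p-universal spaces*, Comment. Math. Helv. 46 (1971), 87–97.

[O] OpenAI, *Hilbert's tenth problem over the rational numbers*, preprint, September 2026, github.com/openai/math.
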